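\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[arrow,matrix]{xy}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\II}{\mathfrak{I}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\reg}{\textnormal{reg}}
\newcommand{\sing}{\textnormal{sing}}
\newenvironment{smat}{\left[\begin{smallmatrix}}{\end{smallmatrix}\right]}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{examp}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

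\title{Index maps of graph algebras by naturality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J$ be a gauge-invariant ideal in the $C^*$-algebra of a countable graph $E$. Carlsen, Eilers and Tomforde expressed the six-term exact sequence in $K$-theory of
\[
0\longrightarrow J\longrightarrow C^*(E)\longrightarrow C^*(E)/J\longrightarrow 0
\]
through the adjacency matrix of $E$. We give a short proof of their theorem, allowing sinks, infinite emitters and breaking vertices, and including the order on the $K_0$-groups. The Toeplitz extension of the quotient maps into the extension above, so the index map can be read off by naturality. No element of a $K_1$-group has to be represented by a unitary.
\end{abstract}

\maketitle

\section{Introduction}

An ideal $J$ in a graph algebra $C^*(E)$ gives rise to an exact sequence
\begin{equation}\label{six}
\begin{split}
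\xymatrix{
K_0(J)\ar[r]^-{\iota_*}&K_0(C^*(E))\ar[r]^-{\pi_*}&K_0(C^*(E)/J)\ar[d]^-{\partial_0}\\
K_1(C^*(E)/J)\ar[u]^-{\partial_1}&K_1(C^*(E))\ar[l]^-{\pi_*}&K_1(J).\ar[l]^-{\iota_*}}
\end{split}
\end{equation}
With its $K_0$-groups ordered, this sequence classifies several families of graph algebras up to stable isomorphism, among them those with exactly one nontrivial ideal \cite[Theorem~4.5]{ET}. One therefore wants to compute it from the graph.

For gauge-invariant $J$, the six groups are kernels and cokernels of integer matrices \cite{BHRS,DT}. The maps were determined by Carlsen, Eilers and Tomforde \cite[Theorem~4.1]{CET}, the difficult one being $\partial_1$. Their method has antecedents for Cuntz--Krieger algebras in \cite{Cuntz,Ror}. To each vector in the relevant kernel they attach two sets of labelled vertices and edges, match these sets by a counting argument, and use the matching to build a unitary matrix. They then lift such unitaries to partial isometries twice, once to show that they exhaust $K_1$ and once to evaluate $\partial_1$. Eilers, Katsura, Tomforde and West later noted that, without breaking vertices, the resulting sequence is the one supplied by the Snake Lemma; for its identification with \eqref{six} they rely on \cite{CET} (see \cite[\S2]{EKTW}). The same connecting map is used for Leavitt path algebras of row-finite graphs in \cite[\S5]{AHL}.

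Our aim is to prove the theorem without constructing any unitaries. Let $E''$ be the graph obtained by deleting from $E$ the vertices whose projections lie in $J$. The generators of $C^*(E)$ indexed by $E''$ satisfy the Toeplitz relations, and so they define a morphism of extensions
\begin{equation}\label{idea}
\begin{split}
\xymatrix{
0\ar[r]&N\ar[r]\ar[d]&\TT(E'')\ar[r]\ar[d]&C^*(E)/J\ar[r]\ar@{=}[d]&0\\
0\ar[r]&J\ar[r]&C^*(E)\ar[r]&C^*(E)/J\ar[r]&0.}
\end{split}
\end{equation}
The index map of the upper row embeds $K_1(C^*(E)/J)$ in the free abelian group $K_0(N)$, and we take this embedding as our description of $K_1$. Then $\partial_1$ is just the restriction of the map $K_0(N)\to K_0(J)$, which is evaluated on one projection for each basis element. The same argument gives the other two maps defined on $K_1$-groups.

The ingredients are known. Computing $K$-groups from the Toeplitz extension is the method of Pimsner \cite{Pim} and Katsura \cite{Kat}, and the naturality of their sequence has been applied to ideals in, for instance, \cite{aHNS,Hume}. From \cite{CET} we take the graphs that model the ideal and the quotient. The Toeplitz family in \eqref{idea} also occurs there, in the proof of Claim~5.6, where it shows that a certain lift is a partial isometry. What we add is that the resulting morphism of extensions makes the unitaries, the matchings and both lifting computations unnecessary. Our proof uses no result of \cite{CET}. As in that paper, the $K$-theory of Toeplitz algebras and the positive cone of a graph algebra are quoted from the literature.

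Section~2 fixes notation and lists the standard facts we use. In Section~3 we compute the $K$-groups of relative graph algebras and prove a general index formula. The theorem is stated in Section~4, and in Section~5 it is deduced by applying that formula three times.

\section{Preliminaries}

All graphs $F=(F^0,F^1,r,s)$ are countable. A vertex $v$ is \emph{regular} if $0<|s^{-1}(v)|<\infty$ and \emph{singular} otherwise, which gives a partition $F^0=F^0_\reg\sqcup F^0_\sing$. Consecutive edges of a path $\mu_1\cdots\mu_n$ satisfy $r(\mu_i)=s(\mu_{i+1})$, and the vertices are the paths of length zero. By $\ZZ^V$ we mean the free abelian group with basis $\{\ee_v:v\in V\}$.

A \emph{Toeplitz $F$-family} in a $C^*$-algebra consists of mutually orthogonal projections $T_v$ ($v\in F^0$), possibly zero, and partial isometries $T_e$ ($e\in F^1$) with mutually orthogonal ranges, such that
\[
T_e^*T_e=T_{r(e)},\qquad T_eT_e^*\le T_{s(e)}.
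\]
Its \emph{defect} at a regular vertex $v$ is the projection
\[
Q_v=T_v-\sum_{s(e)=v}T_eT_e^*.
\]
The \emph{Toeplitz algebra} $\TT(F)$ is generated by a universal Toeplitz $F$-family $\{t_v,t_e\}$, whose defects we call $q_v$. It is the closed span of the elements $t_\mu t_\nu^*$ with $r(\mu)=r(\nu)$, where $t_\mu=t_{\mu_1}\cdots t_{\mu_n}$.

For $R\subseteq F^0_\reg$, let $N(F,R)$ be the ideal generated by $\{q_v:v\in R\}$. The \emph{relative graph algebra} of \cite{MT} is
\[
C^*(F,R)=\TT(F)/N(F,R),
\]
and we write $p_v,s_e$ for the images of $t_v,t_e$. The \emph{graph algebra} is $C^*(F)=C^*(F,F^0_\reg)$. Under its \emph{gauge action}, $z\in\mathbb T$ fixes each $p_v$ and multiplies each $s_e$ by $z$.

Let $E$ be a graph. A set $H\subseteq E^0$ is \emph{hereditary} if $s(e)\in H$ implies $r(e)\in H$. It is \emph{saturated} if it contains each regular vertex all of whose edges end in $H$. A vertex is \emph{breaking} for $H$ if it emits infinitely many edges, of which a finite nonzero number end outside $H$. An \emph{admissible pair} $(H,S)$ is a saturated hereditary set $H$ together with a set $S$ of breaking vertices; note that $S\cap H=\emptyset$. Whenever the sum is finite, we put
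\[
p_v^H=p_v-\sum_{s(e)=v,\ r(e)\notin H}s_es_e^*\in C^*(E),
\]
and we define $t_v^H\in\TT(E)$ in the same way. Thus $p_v^H=p_v$ and $t_v^H=t_v$ for $v\in H$. Let $J_{(H,S)}$ be the ideal generated by $\{p_v^H:v\in H\cup S\}$. These are exactly the gauge-invariant ideals of $C^*(E)$ \cite[Theorem~3.6]{BHRS}.

Besides the six-term sequence and the naturality of its index map \cite{RLL}, we use the following three facts. Two more results, needed only for the order, are stated in the proof of Lemma~\ref{cone}.

\begin{fact}\label{toeplitz}
The group $K_0(\TT(F))$ is free abelian with basis $\{[t_v]:v\in F^0\}$, and $K_1(\TT(F))=0$.
\end{fact}

Indeed, $\TT(F)$ is the Toeplitz algebra of a correspondence over $c_0(F^0)$ \cite[Theorem~4.1]{FR}, and the inclusion of the coefficient algebra into a Toeplitz algebra is an isomorphism on $K$-theory (\cite[Theorem~4.4]{Pim}, and \cite[Proposition~8.2]{Kat} for arbitrary correspondences).

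\begin{fact}[{\cite[\S1 and Theorem~2.1]{BHRS}}]\label{unique}
The vertex projections of a graph algebra are nonzero. A $*$-homomorphism between graph algebras is injective if it intertwines the gauge actions and annihilates no vertex projection.
\end{fact}

\begin{fact}[{\cite[Lemma~2.5]{Brown}, \cite[Proposition~1.2]{Pas}}]\label{corner}
If $J$ is a separable $C^*$-algebra and $p\in M(J)$ is a full projection, then the inclusion $pJp\subseteq J$ induces an order isomorphism on $K_0$ and an isomorphism on $K_1$.
\end{fact}

\section{$K$-theory and defects}

Fix a graph $F$ and a set $R\subseteq F^0_\reg$, and put $N=N(F,R)$. Define
\[
D\colon\ZZ^R\to\ZZ^{F^0},\qquad D\ee_v=\Bigl(\sum_{s(e)=v}\ee_{r(e)}\Bigr)-\ee_v,
\]
and let $\delta\colon K_1(C^*(F,R))\to K_0(N)$ be the index map of the extension $0\to N\to\TT(F)\to C^*(F,R)\to0$. We use the same symbol for a vector and for its class in a cokernel.

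\begin{prop}\label{groups}
The map $\delta$ is injective, and there are isomorphisms $\chi_0\colon\coker D\to K_0(C^*(F,R))$ and $\chi_1\colon\ker D\to K_1(C^*(F,R))$ determined by
\begin{equation}\label{chi}
\chi_0(\ee_v)=[p_v],\qquad \delta\chi_1(\xx)=\sum_{v\in R}x_v[q_v].
\end{equation}
\end{prop}

\begin{proof}
For $v\in R$ and any edge $e$ we have $q_vt_e=0$. Hence $t_\nu^*q_v=0$ unless $\nu=v$, so $N$ is the closed span of the elements
\[
t_\mu q_vt_\nu^*,\qquad r(\mu)=r(\nu)=v\in R.
\]
If $\mu\ne\nu$, then $t_\nu^*t_\mu$ is zero, or equals $t_\lambda$ or $t_\lambda^*$ for a path $\lambda$ of positive length. In each case $q_vt_\nu^*t_\mu q_w=0$. The displayed elements therefore form mutually orthogonal systems of matrix units, one for each $v\in R$. They are nonzero: on the Hilbert space with basis the finite paths, let $t_v$ project onto the paths starting at $v$ and let $t_e$ prefix $e$ where possible; then $q_v$ fixes the path $v$.

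So $N$ is a direct sum over $v\in R$ of algebras of compact operators, and $q_v$ has rank one in its summand. Thus $K_1(N)=0$, and $K_0(N)$ is free with basis $\{[q_v]:v\in R\}$. In $K_0(\TT(F))$ we have $[q_v]=[t_v]-\sum_{s(e)=v}[t_{r(e)}]$. By Fact~\ref{toeplitz}, the six-term sequence now reads
\[
0\longrightarrow K_1(C^*(F,R))\overset{\delta}{\longrightarrow}\ZZ^R\overset{-D}{\longrightarrow}\ZZ^{F^0}\longrightarrow K_0(C^*(F,R))\longrightarrow0,
\]
where $\ee_v\in\ZZ^{F^0}$ is sent to $[p_v]$. This gives all the assertions.
\end{proof}

The next formula takes the place of all computations with unitaries.

\begin{prop}\label{index}
Let $\II$ be an ideal in a $C^*$-algebra $\BB$, with index map $\partial\colon K_1(\BB/\II)\to K_0(\II)$. Let $\{T_v,T_e\}$ be a Toeplitz $F$-family in $\BB$ with $Q_v\in\II$ for all $v\in R$. Then $p_v\mapsto T_v+\II$, $s_e\mapsto T_e+\II$ defines a $*$-homomorphism $\sigma\colon C^*(F,R)\to\BB/\II$, and
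\begin{equation}\label{formula}
\partial\sigma_*\chi_1(\xx)=\sum_{v\in R}x_v[Q_v]\qquad\text{for all }\xx\in\ker D.
\end{equation}
\end{prop}

\begin{proof}
The family defines $\theta\colon\TT(F)\to\BB$ with $\theta(q_v)=Q_v$. So $\theta(N)\subseteq\II$, and $\theta$ induces $\sigma$. Naturality of the index map gives $\partial\sigma_*=(\theta|_N)_*\delta$, and \eqref{formula} follows from \eqref{chi}.
\end{proof}

It remains to record the order. The next lemma only adapts a known description to relative graph algebras, and it plays no part in the computation of the maps.

\begin{lemma}\label{cone}
The preimage under $\chi_0$ of the positive cone is the submonoid of $\coker D$ generated by
\begin{equation}\label{gens}
\{\ee_v:v\in F^0\}\cup\Bigl\{\ee_v-\sum_{e\in Y}\ee_{r(e)}:v\in F^0\setminus R,\ Y\subseteq s^{-1}(v)\text{ finite}\Bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $M$ be the image of this monoid under $\chi_0$. Its generators are the classes of the projections $p_v$ and $p_v-\sum_{e\in Y}s_es_e^*$, so they are positive. When $R=F^0_\reg$, the assertion that they generate the cone is \cite[Theorem~2.2]{Tom} (see \cite[Theorem~7.1]{AMP} for row-finite graphs).

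In general, form a graph $G$ by adding to $F$ a sink $\bar v$ for each $v\in F^0_\reg\setminus R$, and an edge $\bar e$ from $s(e)$ to $\bar v$ for each edge $e$ ending at such a $v$. By \cite[Theorem~3.7]{MT} and its proof, $C^*(G)\cong C^*(F,R)$ in the following way. The projections at $v$ and $\bar v$ become $\sum_{s(e)=v}s_es_e^*$ and $p_v-\sum_{s(e)=v}s_es_e^*$, the range projections of $e$ and $\bar e$ add up to $s_es_e^*$, and all other generators are unchanged. So the vertex classes of $G$ lie in $M$.

Each remaining generator of the cone of $C^*(G)$ is given by an infinite emitter $v$ of $F$ and a finite set $Y$ of edges of $G$ leaving $v$. Enlarge $Y$ by completing each pair $\{e,\bar e\}$ that it meets. The enlarged set gives a generator of $M$, and the original generator is the sum of that one and some vertex classes of $G$.
\end{proof}

\section{The six-term sequence}

Let $(H,S)$ be an admissible pair for a graph $E$. The adjacency matrix of $E$ has as its $(v,w)$ entry the number of edges from $v$ to $w$. We follow the notation of \cite{CET} and partition the vertices into the five sets
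\[
E^0_\reg\cap H,\quad E^0_\sing\cap H,\quad E^0_\reg\setminus H,\quad E^0_\sing\setminus(H\cup S),\quad S.
\]
The adjacency matrix then has the form
\[
\begin{bmatrix}
A&\alpha&0&0&0\\
{*}&*&0&0&0\\
X&\xi&B&\beta&\eta\\
{*}&*&*&*&*\\
{*}&*&\Gamma&\gamma&Z
\end{bmatrix},
\]
and each row of a named block has finite sum. Below, $I_1$ is the inclusion of the first summand of a direct sum, and $P_2$ and $P_{345}$ are the projections onto the summands indicated.

\begin{theorem}[{\cite[Theorem~4.1]{CET}}]\label{main}
For every graph $E$ and every admissible pair $(H,S)$, the sequence \eqref{six} for $J=J_{(H,S)}$ is isomorphic to
\[
\xymatrix{
{\coker\begin{smat}A^t-I\\ \alpha^t\\0\end{smat}}\ar[r]^-{\widetilde I}&
{\coker\begin{smat}A^t-I&X^t\\ \alpha^t&\xi^t\\0&B^t-I\\0&\beta^t\\0&\eta^t\end{smat}}\ar[r]^-{P_{345}}&
{\coker\begin{smat}B^t-I&\Gamma^t\\ \beta^t&\gamma^t\\ \eta^t&Z^t-I\end{smat}}\ar[d]^-{0}\\
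{\ker\begin{smat}B^t-I&\Gamma^t\\ \beta^t&\gamma^t\\ \eta^t&Z^t-I\end{smat}}\ar[u]^-{\Delta}&
{\ker\begin{smat}A^t-I&X^t\\ \alpha^t&\xi^t\\0&B^t-I\\0&\beta^t\\0&\eta^t\end{smat}}\ar[l]^-{I_1P_2}&
{\ker\begin{smat}A^t-I\\ \alpha^t\\0\end{smat}}\ar[l]^-{I_1}}
\]
where
\[
\widetilde I=\begin{bmatrix}I&0&0\\0&I&0\\0&0&-\Gamma^t\\0&0&-\gamma^t\\0&0&I-Z^t\end{bmatrix},
\qquad
\Delta=\begin{bmatrix}X^t&0\\ \xi^t&0\\0&I\end{bmatrix}.
\]
\end{theorem}

The three matrices in the diagram are instances of the map $D$ of Section~3. To see this, define subgraphs $E'$ and $E''$ of $E$ by
\begin{align*}
(E')^0&=H\cup S,&(E')^1&=s^{-1}(H\cup S)\cap r^{-1}(H),\\
(E'')^0&=E^0\setminus H,&(E'')^1&=r^{-1}(E^0\setminus H),
\end{align*}
and from now on put
\[
R=E^0_\reg,\qquad R'=R\cap H,\qquad R''=(R\setminus H)\cup S.
\]
In $E'$, a vertex of $H$ keeps all its edges and a vertex of $S$ keeps infinitely many, so $R'=(E')^0_\reg$. Since $H$ is saturated and $S$ consists of breaking vertices, $R''\subseteq(E'')^0_\reg$. From left to right, the matrices in the top row are the maps $D'$, $D$, $D''$ of the pairs $(E',R')$, $(E,R)$, $(E'',R'')$.

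We order each cokernel by the generators \eqref{gens} for its pair. The proof will show that the isomorphisms of $K_0$-groups in Theorem~\ref{main} are then order isomorphisms.

\begin{remark}
In \cite[Proposition~3.8]{CET}, the second set in \eqref{gens} is indexed by the singular vertices. This gives the same three cones, provided that ``singular'' refers to $E$. The proviso matters for the quotient, because a breaking vertex outside $S$ is regular in $E''$ but does not lie in $R''$.
\end{remark}

\begin{examp}
Let $E$ have a sink $w$ and one further vertex $v$, which emits a loop $f$ and infinitely many edges to $w$. Take $H=\{w\}$ and $S=\{v\}$. Then $R=\emptyset$ and $Z=1$, and the theorem gives
\[
0\longrightarrow\ZZ\xrightarrow{\begin{smat}0\\1\end{smat}}\ZZ^2\xrightarrow{\begin{smat}1&0\\0&0\end{smat}}\ZZ^2\xrightarrow{\begin{smat}0&1\end{smat}}\ZZ\longrightarrow0.
\]
Here $s_f$ becomes the generating unitary of the quotient $C(\mathbb T)$, and $s_f^*s_f-s_fs_f^*=p_v^H$. This defect accounts for the identity block of $\Delta$.
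\end{examp}

\section{Proof of the theorem}

Write $J=J_{(H,S)}$. We apply Proposition~\ref{index} to three Toeplitz families.

\smallskip
\noindent\textbf{(a)} \emph{An $E'$-family in $\TT(E)$.} Take $t_v^H$ for $v\in H\cup S$ and $t_e$ for $e\in(E')^1$. Such an edge ends in $H$, so $t_e^*t_e=t_{r(e)}^H$ and $t_et_e^*\le t_{s(e)}^H$. The defect at $v\in R'$ is $q_v\in N(E,R)$. The induced map $C^*(E')\to C^*(E)$ sends the generators to $p_v^H$ and $s_e=s_ep_{r(e)}$, which lie in $J$. It therefore equals $\iota\phi$ for a $*$-homomorphism
\[
\phi\colon C^*(E')\to J.
\]

\noindent\textbf{(b)} \emph{An $E$-family in $\TT(E'')$.} Extend the generating family of $\TT(E'')$ by zero on $H$ and on $r^{-1}(H)$. The defect is $0$ at $v\in R\cap H$, and it is $q_v\in N(E'',R'')$ at $v\in R\setminus H$. We obtain
\[
\rho\colon C^*(E)\to C^*(E'',R'').
\]

\noindent\textbf{(c)} \emph{An $E''$-family in $C^*(E)$.} Restrict the generating family of $C^*(E)$ to $E''$. The defect at $v\in R''$ is $p_v^H$. It lies in $J$, by definition if $v\in S$, and otherwise because
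\begin{equation}\label{regdefect}
p_v^H=\sum_{s(e)=v,\ r(e)\in H}s_es_e^*\qquad(v\in R\setminus H).
\end{equation}
We obtain
\[
\psi\colon C^*(E'',R'')\to C^*(E)/J.
\]

The first claim is the usual description of the quotient and the ideal (cf.\ \cite{BHRS,CET,MT}), whose short proof we include.

\begin{claim}\label{models}
The map $\psi$ is an isomorphism with $\psi\rho=\pi$, and $\phi$ is an isomorphism onto a full corner of $J$.
\end{claim}

\begin{proof}
The map $\rho$ annihilates $p_v^H$ for $v\in H$, and also for $v\in S$ since $S\subseteq R''$. So it descends to $C^*(E)/J$, and inspection of the generators shows that the resulting map is inverse to $\psi$.

The map $\phi$ is gauge equivariant. For $v\in H$ we have $p_v^H=p_v\neq0$. Each $v\in S$ emits an edge $e$ into $H$, so $p_v^H\ge s_es_e^*\ne0$. Hence $\phi$ is injective by Fact~\ref{unique}.

Since $p_v^H\le p_v$, the sum $p=\sum_{v\in H\cup S}p_v^H$ converges strictly. It defines a projection in $M(J)$, which is full by the definition of $J$, and $pJp$ contains the image of $\phi$. For the reverse inclusion, let $v\in H\cup S$ and let $\mu$ be a path in $E$ with $p_v^Hs_\mu\ne0$. Either $\mu=v$, or the first edge of $\mu$ goes from $v$ into $H$. In the second case $\mu$ is a path in $E'$ and $p_v^Hs_\mu=s_\mu$. In both cases $p_v^Hs_\mu$ is in the image of $\phi$. The image thus contains all $p_v^Hs_\mu s_\nu^*p_w^H$ with $v,w\in H\cup S$, and these span a dense subspace of $pJp$.
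\end{proof}

For $i=0,1$, let $\chi_i^{E'}$, $\chi_i$ and $\chi_i^{E''}$ be the isomorphisms of Proposition~\ref{groups} for $(E',R')$, $(E,R)$ and $(E'',R'')$, and set
\[
\chi_i'=\phi_*\chi_i^{E'},\qquad\chi_i''=\psi_*\chi_i^{E''}.
\]
By Claim~\ref{models} and Fact~\ref{corner}, the maps $\chi_i'$, $\chi_i$, $\chi_i''$ are isomorphisms from the six groups in Theorem~\ref{main} onto those in \eqref{six}. For $i=0$ they are order isomorphisms by Lemma~\ref{cone}. Note that $\chi_0'(\ee_v)=[p_v^H]$ for $v\in H\cup S$. The remaining three claims identify the six arrows and so complete the proof.

\begin{claim}
$\iota_*\chi_0'=\chi_0\widetilde I$, \ $\pi_*\chi_0=\chi_0''P_{345}$, \ and \ $\partial_0=0$.
\end{claim}

\begin{proof}
For $v\in H\cup S$ we have
\[
\iota_*[p_v^H]=[p_v]-\sum_{s(e)=v,\ r(e)\notin H}[p_{r(e)}]=\chi_0(\widetilde I\ee_v).
\]
The class $\pi_*[p_v]$ is $0$ for $v\in H$ and $\chi_0''(\ee_v)$ otherwise. These formulas show that $\widetilde I$ and $P_{345}$ descend to the cokernels and satisfy the first two identities. As $P_{345}$ is onto, so is $\pi_*$ on $K_0$, and exactness gives $\partial_0=0$.
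\end{proof}

\begin{claim}
$\iota_*\chi_1'=\chi_1I_1$ \ and \ $\pi_*\chi_1=\chi_1''I_1P_2$.
\end{claim}

\begin{proof}
The block forms show that $I_1(\ker D')\subseteq\ker D$ and $I_1P_2(\ker D)\subseteq\ker D''$. Let $\delta$ and $\delta''$ be the injective index maps of Proposition~\ref{groups} for $(E,R)$ and $(E'',R'')$. Formula \eqref{formula} for the families (a) and (b) gives
\begin{align*}
\delta\iota_*\chi_1'(\xx)&=\sum_{v\in R'}x_v[q_v]=\delta\chi_1(I_1\xx)&&(\xx\in\ker D'),\\
\delta''\rho_*\chi_1(\xx)&=\sum_{v\in R\setminus H}x_v[q_v]=\delta''\chi_1^{E''}(I_1P_2\xx)&&(\xx\in\ker D).
\end{align*}
Cancel $\delta$ and $\delta''$, and apply $\psi_*$ to the second identity.
\end{proof}

\begin{claim}
$\partial_1\chi_1''=\chi_0'\Delta$.
\end{claim}

\begin{proof}
Let $\xx=(\yy,\zz)\in\ker D''\subseteq\ZZ^{R\setminus H}\oplus\ZZ^S$. Each $s_e$ occurring in \eqref{regdefect} belongs to $J$, so $[s_es_e^*]=[p_{r(e)}]$ in $K_0(J)$. Formula \eqref{formula} for the family (c) therefore gives
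\begin{align*}
\partial_1\chi_1''(\xx)=\sum_{v\in R''}x_v[p_v^H]
&=\sum_{v\in R\setminus H}y_v\sum_{s(e)=v,\ r(e)\in H}[p_{r(e)}]+\sum_{v\in S}z_v[p_v^H]\\
&=\chi_0'(X^t\yy,\ \xi^t\yy,\ \zz).\qedhere
\end{align*}
\end{proof}

\begin{remark}
The argument works for either sign convention for index maps, as long as the same one is used throughout. With the convention of \cite{CET}, the proof of Proposition~3.8 there shows that the unitary $\mathsf U_\xx$ constructed in that paper satisfies $\delta[\mathsf U_\xx]=\sum_vx_v[q_v]$. By \eqref{chi} it represents $\chi_1(\xx)$. The isomorphism of six-term sequences obtained here is thus the same as the one in \cite{CET}.
\end{remark}

\end{document}
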